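\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\NN{\mathbb N}
\def\DD{\mathbb D}\def\BB{\mathbb B}\def\TT{\mathbb T}
\def\CDD{\overline{\DD}}\def\OO{\mathcal O}\def\cC{\mathcal C}
\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\ee{\mathcal E}
\def\wi{\widetilde}\def\pa{\partial}\def\ov{\overline}
\def\su{\subset}\def\sm{\setminus}\def\la{\lambda}\def\eps{\varepsilon}
\def\lan{\langle}\def\ran{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Left inverses of $m$-extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study when an $m$-extremal is a $k$-geodesic for some $k$. In every strongly convex domain with real analytic boundary in $\CC^n$, $n\ge2$, this is true for all $4$-extremals and false for some $5$-extremal. For the Euclidean ball we also show that $k$ cannot be bounded when $m=4$, describe all exceptional $5$-extremals, and prove that generic $m$-extremals are $k$-geodesics for every $m$. The positive results come from a necessary and sufficient geometric condition for the existence of a left inverse smooth up to the boundary. Several problems of Warszawski are solved.
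\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem of left inverses}
By the Lempert theorem \cite{L}, a $2$-extremal of a convex domain has a holomorphic left inverse. Extremals for $m$ points were introduced in \cite{ALY}, and weak $m$-extremals and $m$-geodesics in \cite{KZ}. T.~Warszawski proved that all $3$-extremals of the ball are $3$-geodesics \cite[Theorem 5.8]{W}. On this basis \L.~Kosi\'nski and W.~Zwonek solved the three-point Pick problem in the ball \cite{KZ2}.

For $m\ge4$ the ball has $m$-extremals that are not $m$-geodesics \cite{KZ}, but these examples exclude only Blaschke products of low degree. Warszawski asked whether a left inverse always exists once the degree is unrestricted. This is problem (P10) of \cite{W} for the ball and (P2) for arbitrary domains. For $m\ge4$ the positive results in the ball known to us concern special discs with explicit polynomial left inverses, see \cite[Lemma 15]{AT} and \cite[Propositions 4.19, 4.20, 5.9]{W}.

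We approach the question through maximum modulus sets. Their relation to submanifolds foliated by complex tangential leaves is due to T.~Duchamp and E.~L.~Stout \cite{DS}; see also \cite{NR} and, for peak sets, \cite{CC}. The additional tasks here are to treat curves with self-intersections and to obtain a global function that is a Blaschke product on a given disc.

\subsection{Notation and definitions}
Throughout, $m,n\ge2$, $\DD$ is the unit disc, $\TT:=\pa\DD$, and $\BB_n$ is the unit ball. We write $z\cdot w:=\sum z_jw_j$ and $\lan z,w\ran:=z\cdot\ov w$. The gradient $\nabla u:=(\pa u/\pa z_j)_j$ is treated as a covector when coordinates change. For compact $K$, the symbol $\OO(K)$ refers to holomorphy near $K$. Inequalities up to positive constants are written $\lesssim$, $\gtrsim$, $\asymp$.

A map $f\in\OO(\DD,D)$ is a \emph{weak $m$-extremal} if, for some distinct $\la_1,\dots,\la_m\in\DD$, no $g\in\OO(\CDD,D)$ agrees with $f$ at all $\la_j$. It is an \emph{$m$-extremal} if this holds for every choice of the points. A \emph{left inverse} of $f$ is a function $F\in\OO(D,\DD)$ such that $F\circ f$ is a non-constant finite Blaschke product. If its degree is at most $k-1$, then $f$ is a \emph{$k$-geodesic}, and hence a $k$-extremal.

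We call a pair $(D,f)$ \emph{admissible} if
\begin{itemize}
\item $D\su\CC^n$ is a bounded domain and $\ov D$ has a basis of pseudoconvex neighborhoods,
\item $f\in\OO(\CDD,\CC^n)$, $f(\DD)\su D$ and $\Gamma:=f(\TT)\su\pa D$,
\item near $\Gamma$ we have $D=\{r<0\}$, where $r$ is real analytic and strictly plurisubharmonic, and $dr\ne0$.
\end{itemize}
The form $\theta:=-i\pa r$ restricts to a real contact form on $\pa D$ near $\Gamma$. Its kernel is the complex tangent space. By the Hopf lemma,
\begin{equation}\label{hopf}
\theta(i\zeta f'(\zeta))=\nabla r(f(\zeta))\cdot\zeta f'(\zeta)>0,\quad\zeta\in\TT.
\end{equation}
Thus the germ of $\Gamma$ at a point $p$ is a finite union of distinct real analytic arcs, called \emph{branches}. If there are at least three, $p$ is a \emph{triple point} of $f$.

We say that $\Gamma$ is \emph{integrable} if each of its germs lies in a real analytic submanifold $\Sigma\su\pa D$ with $(\theta\wedge d\theta)|_\Sigma=0$. We say that $f$ is \emph{stationary} (in a wider sense than in \cite{L}, cf.\ \cite{BDJ}) if
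$$\wi f(\zeta):=\frac{\nabla r(f(\zeta))}{\nabla r(f(\zeta))\cdot f'(\zeta)},\quad\zeta\in\TT,$$
extends meromorphically to a neighborhood of $\CDD$.

\subsection{Main results}
The principal result is Theorem \ref{main}: {\bfseries\boldmath in any strongly convex domain with real analytic boundary, all $m$-extremals have left inverses if and only if $m\le4$}. The existence of left inverses thus extends from $m=3$ in the ball to the optimal range of $m$ in every such domain. In particular, (P2) and (P10) are settled.

One has to give up control of the degree: {\bfseries\boldmath there is no $k$ such that all $4$-extremals of $\BB_n$ are $k$-geodesics} (Proposition \ref{unb}). By Theorem \ref{ball}, {\bfseries\boldmath a $5$-extremal of $\BB_n$ has a left inverse exactly when it has no triple point}, and generic $m$-extremals have left inverses for every $m$. An explicit $5$-extremal without a left inverse is
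$$\DD\ni\la\longmapsto\tfrac12(1+\la^3,\la-\la^4)\in\BB_2.$$

The main tool is Theorem \ref{crit}: {\bfseries an admissible disc has a left inverse smooth up to the boundary if and only if it is stationary and its boundary curve is integrable}. We also answer (P8), (P9), (P11) and the part of (P14) that concerns geodesics. We do not characterize the existence of merely bounded left inverses for all discs with triple points; see (Q1) at the end.

\section{General properties}
In this section and the next, $(D,f)$ is admissible. Call $f$ \emph{reduced} if there are a pseudoconvex domain $\Omega\supset\ov D$ and a domain $\Delta\supset\CDD$ such that $X:=f(\Delta)$ is a closed analytic curve in $\Omega$, the map $f:\Delta\to X$ is its normalization, and $f^{-1}(\ov D)=\CDD$. We shrink $\Omega$ and $\Delta$ whenever convenient. In particular, all singular points of $X$ will lie in $\ov D$.

\begin{lem}\label{red}
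We have $f=g\circ b$, where $b$ is a non-constant finite Blaschke product, $(D,g)$ is admissible and $g$ is reduced. If $f$ is stationary, so is $g$.
\end{lem}
\begin{proof}
By \eqref{hopf} there is $R>1$ with $f(\la)\notin\ov D$ for $1<|\la|\le R$. Take $\Omega$ disjoint from $f(R\TT)$, and let $\Delta$ be the component of $R\DD\cap f^{-1}(\Omega)$ containing $\CDD$. Then $f:\Delta\to\Omega$ is proper, so its image is an irreducible curve. If $\nu:Y\to f(\Delta)$ is the normalization, then $f=\nu\circ\beta$ with $\beta:\Delta\to Y$ proper and onto.

The domain $Y_0:=\nu^{-1}(D)=\beta(\DD)$ is relatively compact in $Y$ and has the real analytic defining function $r\circ\nu$. Since $\beta:\DD\to Y_0$ is proper, the Riemann--Hurwitz formula shows that $Y_0$ is a disc. A conformal map $\sigma:\DD\to Y_0$ extends biholomorphically across $\TT$. Put $g:=\nu\circ\sigma$ and $b:=\sigma^{-1}\circ\beta$. Near $\CDD$ the map $g$ is injective off a finite set, so the first paragraph applied to $g$ shows that $g$ is reduced.

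Finally, $\wi g\circ b=b'\wi f$ on $\TT$. If $f$ is stationary, the mean of $b'\wi f$ over the fibers of $b$ is a meromorphic extension of $\wi g$.
\end{proof}

Let $f$ be reduced, let $P\su f(\CDD)$ be a finite set containing the singular points of $X$, and let $M\in\NN$. Denote by $\cJ$ the sheaf of holomorphic germs $h$ that satisfy $h=0$, $\nabla h=0$ on $X$ and vanish to order at least $M$ on $P$. It is a coherent ideal, because $h\mapsto\nabla h|_X$ is $\OO$-linear on the ideal of $X$.

\begin{lem}\label{ext}
There is $L\ge M$ with the following property. If $u\in\OO(\CDD)$ and $\omega\in\OO(\CDD,\CC^n)$ vanish to order at least $L$ on $f^{-1}(P)$ and $u'=\omega\cdot f'$, then some $H\in\OO(\ov D)$ vanishes to order at least $M$ on $P$ and satisfies $H\circ f=u$, $\nabla H\circ f=\omega$.
\end{lem}
\begin{proof}
Local solutions differ by sections of $\cJ$, so by Cartan's Theorem B it suffices to solve the problem locally. Off $X$ take $H=0$. At a point of $X\sm P$ choose coordinates in which $f(\la)=(\la,0)$ and take $H(w):=u(w_1)+\sum_{j\ge2}\omega_j(w_1)w_j$.

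Let $p\in P$. The conductor of the normalization shows that each germ along $f^{-1}(p)$ of sufficiently high order equals $h\circ f$ for some $h\in\OO_p$. For a still higher order, $h$ can be made to vanish at $p$ to any prescribed order. To see this, first divide by a power of $\ell\circ f$, where $\ell$ is affine, $\ell(p)=0$ and $\ell\circ f\not\equiv0$.

Write $u=H_1\circ f$ in this way. Fix $h_1,\dots,h_{n-1}\in\OO(\Omega)$ vanishing on $X$ whose gradients are independent at some point of $X$. Since $\eta:=\omega-\nabla H_1\circ f$ annihilates $f'$, we have $\eta=\sum c_j\,\nabla h_j\circ f$ with meromorphic $c_j$. By Cramer's rule, the order of $c_j$ is at least that of $\eta$ minus a fixed constant. So for large $L$ we get $c_j=C_j\circ f$, where $H_1$ and all $C_j$ have order at least $M$ at $p$. Take $H:=H_1+\sum C_jh_j$.
\end{proof}

Boundary interpolation by Blaschke products is a classical subject. We need the following version.

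\begin{lem}\label{bl}
Let $e^{it_1},\dots,e^{it_s}\in\TT$ be distinct, and let $\phi_j$ be smooth real germs at $t_j$ with $\phi_j'(t_j)>0$. Let $L\in\NN$ and let $B_0$ be a finite Blaschke product. For every large $N$ there is a finite Blaschke product $B$ divisible by $B_0$ such that
$$B(e^{it})=e^{iN\phi_j(t)}+O(|t-t_j|^{L+1}),\quad j=1,\dots,s.$$
\end{lem}
\begin{proof}
Let $V$ be the space of $s$-tuples of real $L$-jets at $t_1,\dots,t_s$. Its dual consists of distributions on $\TT$ supported at the given points. Let $S\su V$ be the set of jets of arguments of finite Blaschke products, with any choice of branch at each point. This is an additive semigroup containing $0$.

For $\tau\in\RR$ and $a\in\DD$, the jets $\sigma(\tau,a)$ of the function $\tau+t+2\im\log(1-ae^{-it})$ belong to $S$. If $\ell\in V^*$ and $\ell\circ\sigma$ is constant, then all Fourier coefficients of $\ell$ vanish, so $\ell=0$. Hence the images of the differentials of $\sigma$ span $V$, and a finite sum $\sum\sigma(\tau_i,a_i)$ is a submersion somewhere. Therefore $S$ contains a ball, and so balls of arbitrarily large radius.

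Suppose that $\ell\in V^*$ is non-negative on $S$. Changing branches shows that $\ell$ does not depend on the values at the $t_j$, so $\ell(\phi)=T(\phi')$ for a distribution $T$ supported at these points. The derivative of the argument of a M\"obius factor is the Poisson kernel. Thus $T$ has a non-negative Poisson integral and is a positive measure. By the bipolar theorem, the tuple $v$ of jets of the $\phi_j$ is interior to the closed convex cone generated by $S$. It is then interior to the cone generated by finitely many $s_i\in S$.

Let $s_0\in S$ correspond to $B_0$, and let $y$ be the center of a ball in $S$ of radius greater than $\sum_{i\ge1}|s_i|$. For large $N$ we have $Nv-s_0-y=\sum_{i\ge1}c_is_i$ with $c_i\ge0$. Hence
$$Nv-s_0=\Big(y+\sum(c_i-\lfloor c_i\rfloor)s_i\Big)+\sum\lfloor c_i\rfloor s_i\in S.\qedhere$$
\end{proof}

\section{Strongly pseudoconvex boundaries}
Let $p\in\Gamma$. Let $\Phi$ be holomorphic in $D$ near $p$ and smooth up to the boundary, with $d\Phi=\rho\theta$ at $p$ for some $\rho>0$. As $\im\theta=-\frac12dr$, the function $\im\Phi+\frac\rho2r$ has a critical point at $p$. So has $\im\Phi|_{\pa D}$, and its quadratic Taylor term is
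\begin{equation}\label{hess}
q(x)=\cL(x,x)+\re A(x,x),\quad x\in T_p\pa D.
\end{equation}
Here $\cL$ is $\rho/2$ times the Levi form of $r$, and $A$ is complex bilinear and symmetric. Note that $d\theta$ at $p$ is a non-zero real multiple of $\im\cL$.

The next lemma is a form of the local construction of maximum modulus sets, cf.\ \cite{DS,NR}.

\begin{lem}\label{loc}
Let $\Sigma\su\pa D$ be a real analytic submanifold through $p\in\Gamma$. Let $\phi:\Sigma\to\RR$ be real analytic with $d\phi=\rho\theta|_\Sigma\ne0$ and $\rho>0$. Then $\Sigma$ is totally real near $p$, and there is $\Phi\in\OO_p$ such that $\Phi=\phi$ and $d\Phi=\rho\theta$ at the points of $\Sigma$, and $\im\Phi\gtrsim\dist(\cdot,\Sigma)^2$ on $\pa D$ near $p$.
\end{lem}
\begin{proof}
Put $T:=T_p\Sigma$ and $T_0:=T\cap T_p^\CC\pa D$. From $d(\rho\theta|_\Sigma)=0$ we get $d\theta=0$ on $T_0$. So the Levi form is real on $T_0$, and $T\cap iT=T_0\cap iT_0=\{0\}$. Choose holomorphic coordinates $(w',w'')$ centered at $p$ with $\Sigma=\RR^d\times\{0\}$, and write $\rho\theta=\sum a_j(w')dw_j$ along $\Sigma$. After holomorphic extension of $\phi$ and the $a_j$, the function
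$$\Phi_0:=\phi(w')+\sum_{j>d}a_j(w')w_j$$
has the required value and differential on $\Sigma$. Thus $\im\Phi_0|_{\pa D}$ vanishes with its differential on $\Sigma$, and $T$ lies in the kernel of the form \eqref{hess}. Consequently $A(x,v)=-\cL(x,v)$ for $x\in T_p^\CC\pa D$ and $v\in T_0$.

Let $W$ be the $\cL$-orthogonal complement of $T_0+iT_0$ in $T_p^\CC\pa D$. Then $T_p\pa D=T\oplus iT_0\oplus W$ and
$$q(x+iv+y)=2\cL(v,v)+\cL(y,y)+\re A(y,y),\quad x\in T,\ v\in T_0,\ y\in W.$$
Since $\CC^n=(T+iT)\oplus W$, we can cancel the last term by adding to $\Phi_0$ a holomorphic quadratic form in $w''$. The Hessian is then positive definite transversally to $\Sigma$, and Taylor's formula gives the estimate.
\end{proof}

\begin{lem}\label{sing}
Let $\Gamma$ be integrable and $p\in\Gamma$. Then there are $K\in\NN$ and $\Phi_p\in\OO_p$ such that, at the points of $\Gamma$, the function $\Phi_p$ is real and $d\Phi_p$ is a positive multiple of $\theta$, and
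$$\im\Phi_p(z)\gtrsim|z-p|^K\dist(z,\Gamma)^2\quad\text{for $z\in\pa D$ near $p$}.$$
\end{lem}
\begin{proof}
If there is one branch, apply Lemma \ref{loc} to $\Sigma=\Gamma$. Suppose that there are branches $\Gamma_1,\dots,\Gamma_s$, $s\ge2$, and let $\Sigma$ be given by integrability. By \eqref{hopf} and the Frobenius theorem, Lemma \ref{loc} applies to $\Sigma$ and gives $\Phi$. Choose holomorphic coordinates $(t,x,y)\in\CC\times\CC^{d-1}\times\CC^{n-d}$ centered at $p$, with $\Sigma=\RR^d\times\{0\}$ and $dt=d\phi$ on $\Sigma$. In $\Sigma$ the branches are graphs $x=g_j(t)$.

Let $h_\nu$ run over all products of $s$ factors, the $j$-th factor being a component of $x-g_j(t)$. These functions are real on $\Sigma$, vanish on $\Gamma$, and satisfy $dh_\nu(p)=0$. Hence $|\im h_\nu|\lesssim|z-p|\dist(z,\Sigma)$. Put $\Phi_p:=\Phi+i\sum h_\nu^2$. As $\re h_\nu^2=|h_\nu|^2-2(\im h_\nu)^2$, on $\pa D$ near $p$ we get
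$$\im\Phi_p\gtrsim\dist(z,\Sigma)^2+\prod_j|x-g_j(t)|^2\gtrsim\prod_j\dist(z,\Gamma_j)^2.$$
Distinct analytic arcs have finite order of contact. So all factors in the last product, except the smallest, dominate a fixed power of $|z-p|$.
\end{proof}

\begin{thm}\label{crit}
For an admissible pair $(D,f)$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $f$ has a left inverse holomorphic near $\ov D$;
\item $f$ has a left inverse that is $\cC^\infty$ up to $\pa D$ near $\Gamma$;
\item $f$ is stationary and $\Gamma$ is integrable.
\end{enumerate}
Integrability holds automatically at every point that is not a triple point.
\end{thm}
\begin{proof}
We begin with the last claim. In suitable coordinates on $\pa D$, two branches are graphs $x=g(t)$ and $x=g(t)+t^lv(t)$ with $v(0)\ne0$. They lie in the surface parametrized by $(t,g(t)+\tau v(t))$, and a $3$-form vanishes on any curve or surface. The implication $(a)\Rightarrow(b)$ is trivial.

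\smallskip
$(b)\Rightarrow(c)$. Let $F\circ f=B$. Near $p\in\Gamma$ write $-i\log F=\phi+iu$. The function $u|_{\pa D}\ge0$ vanishes on $\Gamma$, so $d(\phi+iu)=\rho\theta$ there with $\rho$ real. By \eqref{hopf} and $\zeta B'/B>0$ we have $\rho>0$. It follows that $\wi f=(\nabla F\circ f)/B'$ on $\TT$, so $f$ is stationary.

Apply \eqref{hess} to $u$. By the Takagi factorization, $A$ is diagonal with non-negative entries in some $\cL$-orthonormal basis of $T_p^\CC\pa D$. The real span $\Lambda$ of this basis is Lagrangian for $d\theta$, and $q$ is positive definite on $\Lambda$. Take real analytic Darboux coordinates $(t,x,y)$ on $\pa D$, centered at $p$, with $\theta=dt-y\cdot dx$. Linear symplectic maps lift to maps preserving this form, so we may assume that the vectors $\pa/\pa y_j$ span $\Lambda$.

For large $C$ the function $\chi:=\phi+Cu$ on $\pa D$ has invertible $\chi_{yy}(0)$. On $\Gamma$ we have $d\chi=\rho\theta$, that is, $\chi_t\ne0$, $\chi_y=0$ and $\chi_x+y\chi_t=0$. Solve $\chi_y=0$ as $y=Y(t,x)$ and put $\psi(t,x):=\chi(t,x,Y(t,x))$. Then
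\begin{equation}\label{psi}
\psi_t(0)\ne0,\qquad\psi_x+y\psi_t=0\ \text{ on $\Gamma$ near $p$}.
\end{equation}

We can replace $\psi$ by a real analytic function satisfying \eqref{psi}. Indeed, the branches are graphs $(x,y)=(g_j(t),y_j(t))$, and the germs $g_j$ are distinct because $y=Y(t,x)$ on $\Gamma$. Let $\psi^0$ be a Taylor polynomial of $\psi$, put $\Pi_j:=\prod_{l\ne j}|x-g_l(t)|^2$, and consider
$$\psi^0+\sum_j\Pi_j(t,x)\,c_j(t)\cdot(x-g_j(t)).$$
On the $j$-th branch the equation in \eqref{psi} becomes
$$\Pi_j(t,g_j(t))\big(c_j-(c_j\cdot g_j')y_j\big)=-(\psi^0_x+y_j\psi^0_t).$$
If the degree of $\psi^0$ is large, the right side vanishes to higher order than $\Pi_j(t,g_j(t))\not\equiv0$. Since $y_j(0)=0$, there is an analytic solution with $c_j(0)=0$.

With $\psi$ analytic, the manifold $\Sigma:=\{y=-\psi_x/\psi_t\}$ contains the germ of $\Gamma$, and $\theta|_\Sigma=d\psi/\psi_t$. So $\Gamma$ is integrable.

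\smallskip
$(c)\Rightarrow(a)$. By Lemma \ref{red} we may assume that $f$ is reduced. Take a finite set $P\su f(\CDD)$ that meets $\Gamma$ and contains the singular points of $X$ and the images of the poles of $\wi f$ in $\DD$. For $p\in P_0:=P\cap\Gamma$ take $\Phi_p$ from Lemma \ref{sing}, with a common $K$. Put
$$M:=K+3,\qquad\delta(z):=\dist(z,\Gamma)^2\dist(z,P_0)^K,$$
and let $\cJ$, $L$ be as in Lemma \ref{ext}.

Suppose that a smooth function $\psi$ on a piece of $\pa D$ vanishes with its differential on $\Gamma$ and has order at least $M$ on $P_0$. Apply Taylor's formula to $\psi$ at the nearest point of $\Gamma$, and to its second derivatives at the nearest point of $P_0$. Locally near $\Gamma$ this gives
\begin{equation}\label{tay}
|\psi|\lesssim\|\psi\|_{\cC^M}\,\delta\,\dist(\cdot,P_0).
\end{equation}
In particular, this estimate applies to sections of $\cJ$.

\emph{Step 1: first order data.} Apply Lemma \ref{bl} to the germs $\Phi_p(f(e^{it}))$ at the points of $f^{-1}(P_0)$. We obtain $N$ and a non-constant Blaschke product $B$. By the choice of $B_0$ we ensure that $B$ and $B'\wi f$ vanish to order at least $L$ on $f^{-1}(P\sm P_0)$. Let $Q$ be a polynomial having the $L$-jet of $e^{iN\Phi_p}$ at each $p\in P_0$ and the zero $L$-jet on $P\sm P_0$. Near $f^{-1}(p)$, $p\in P_0$, we have
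$$\nabla(e^{iN\Phi_p})\circ f=(e^{iN\Phi_p}\circ f)'\,\wi f,$$
because this holds on $\TT$. So Lemma \ref{ext} applies to $B-Q\circ f$ and $B'\wi f-\nabla Q\circ f$. Adding $Q$, we get $G_1\in\OO(\ov D)$ with
$$G_1\circ f=B,\quad\nabla G_1\circ f=B'\wi f,\quad G_1-e^{iN\Phi_p}=O(|z-p|^M)\ \ (p\in P_0).$$
At the points of $\Gamma$, the differential of $-i\log G_1$ is a positive multiple of $\theta$. Hence $u:=-\log|G_1|$, restricted to $\pa D$, vanishes with its differential on $\Gamma$, and $u$ has a positive inner normal derivative there.

\emph{Step 2: the inequality near $\Gamma$.} For each $p\in\Gamma$ there is $h\in\cJ_p$ with $u+\re h\gtrsim\delta$ on $\pa D$ near $p$. If $p\in P_0$, take $h=0$ and apply \eqref{tay} to $u-N\im\Phi_p$. If $p\notin P_0$, apply Lemma \ref{loc} to $\Sigma=\Gamma$, $\phi=\arg G_1$, and take $h:=\log G_1-i\Phi$. This germ vanishes with its gradient on an arc of $\Gamma$, hence on $X$ near $p$.

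By Theorem A, finitely many $h_j\in\cJ(\Omega)$ generate $\cJ$ near $\Gamma$. A partition of unity gives continuous functions $a_j$ such that
$$u+\re\sum a_jh_j\gtrsim\delta\quad\text{on $\pa D$ near $\Gamma$}.$$
Since $|h_j|\lesssim\delta$, the inequality persists, in a smaller neighborhood, under perturbations of the $a_j$ that are uniformly small on $\Gamma$. The coordinate projections of $\Gamma$ have zero area, so $\OO(\Gamma)$ is dense in $\cC(\Gamma)$ by the Hartogs--Rosenthal and Stone--Weierstrass theorems. We may therefore take $a_j\in\OO(\Gamma)$.

Put $G_2:=G_1\exp(-\sum a_jh_j)$. Then $G_2-G_1$ is a section of $\cJ$, and $|G_2|\le1-c\delta$ on $\pa D$ near $\Gamma$, with $c>0$. By the sign of the normal derivative, $\Gamma$ has an open neighborhood $V\Subset\Omega$ such that $G_2\in\OO(\ov V)$ and $|G_2|<1$ on $(\ov V\cap\ov D)\sm\Gamma$.

\emph{Step 3: gluing high powers.} The compact set $E:=\{z\in\ov V:|G_2(z)|\ge1\}$ meets $\ov D$ exactly in $\Gamma$. Hence the open sets
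$$U_0:=\Omega\sm(X\cup E),\quad U_1:=\{z\in\Omega:|G_1(z)|<1\}\sm E,\quad U_2:=V$$
cover $\ov D$. Intersect them with a pseudoconvex neighborhood $\Omega'$ of $\ov D$ contained in their union, and put $G_0:=0$. For $i\ne j$ and $l\in\NN$, the function $G_i^l-G_j^l$ belongs to $\cJ(U_i\cap U_j)$. It tends to $0$ locally uniformly as $l\to\infty$, since $|G_i|,|G_j|<1$ on $U_i\cap U_j$.

As $H^1(\Omega',\cJ)=0$, the coboundary operator maps $\prod\cJ(U_i)$ onto the Fr\'echet space of cocycles of this cover. The open mapping theorem gives $v_{i,l}\in\cJ(U_i)$, tending to $0$ locally uniformly, such that the functions $G_i^l-v_{i,l}$ glue to $F_l\in\OO(\Omega')$. Clearly $F_l\circ f=B^l$.

On a fixed neighborhood of $\Gamma$ in $\pa D$, the Cauchy estimates and \eqref{tay} give $|v_{2,l}|\le c\delta$ for large $l$. There $|F_l|\le|G_2|+c\delta\le1$. The rest of $\pa D$ is a compact subset of $U_0\cup U_1$, on which $F_l\to0$ uniformly. By the maximum principle, $F_l$ is a left inverse for large $l$.
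\end{proof}

\section{Strongly convex domains}
In this section $D$ is a bounded strongly convex domain with real analytic boundary, and $0\in D$. Thus $r$ may be taken real analytic, with positive definite real Hessian, near $\pa D$, and
\begin{equation}\label{conv}
\re\big(\nabla r(z)\cdot(z-w)\big)\gtrsim|z-w|^2,\quad z\in\pa D,\ w\in\ov D.
\end{equation}
We consider holomorphic maps $f,h:\DD\to\CC^n$ whose boundary values satisfy, for an integer $d\ge0$,
\begin{equation}\label{dual}
f(\zeta)\in\pa D,\quad h(\zeta)=\zeta^d\rho(\zeta)\nabla r(f(\zeta)),\quad\rho(\zeta)>0,\qquad\zeta\in\TT.
\end{equation}
The first two statements adapt to $m$ points the classical arguments of \cite{L} and the duality method of \cite{RWK}; see also \cite{Sl}.

\begin{lem}\label{suff}
Let $f,h$ be continuous on $\CDD$ and satisfy \eqref{dual}, with $f$ non-constant. Then $d\ge1$ and $f$ is a $(d+1)$-extremal of $D$.
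\end{lem}
\begin{proof}
The Poisson formula and \eqref{conv} give $f(\DD)\su D$. If $g\in\OO(\CDD,D)$, then $\zeta^{-d}h\cdot(f-g)$ has positive real part on $\TT$, so $h\cdot(f-g)$ has exactly $d$ zeros in $\DD$. Thus $g$ agrees with $f$ at no more than $d$ points. Taking $g\equiv f(0)$ shows that $d\ge1$.
\end{proof}

\begin{prop}\label{reg}
Let $f$ be a weak $m$-extremal of $D$. Then $f\in\OO(\CDD,\CC^n)$, and \eqref{dual} holds with some $h\in\OO(\CDD,\CC^n)$ and $1\le d\le m-1$. In particular, $(D,f)$ is admissible and $f$ is stationary.
\end{prop}
\begin{proof}
Let $\la_1,\dots,\la_m$ be the nodes and $\pi:=\prod(\la-\la_j)$. In $\cC(\TT,\CC^n)$, the open convex set of $D$-valued maps is disjoint from the affine space of disc algebra maps interpolating $f$. Indeed, an interpolant with relatively compact image in $D$ contradicts weak extremality \cite[Lemma 2.1$(a)$]{W}. A separating functional annihilates the multiples of $\pi$ in the disc algebra. By the F.\ and M.\ Riesz theorem it has the form
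$$g\longmapsto\re\int_\TT g\cdot\frac{\zeta h_0}{\pi}\,|d\zeta|,\quad0\ne h_0\in H^1(\DD,\CC^n).$$
It is constant on bounded holomorphic interpolants. Measurable maps $\TT\to\ov D$ are bounded a.e.\ limits of continuous $D$-valued maps, so $f$ maximizes the functional among them. Maximizing pointwise gives \eqref{dual} a.e., with $d=m-1$ and $h:=h_0\prod(1-\ov\la_j\la)\in H^1$.

Next we arrange that $1/\rho\in L^1$. The function $\alpha:=\arg(\nabla r(f)\cdot f)$ on $\TT$ has essential supremum of its modulus less than a right angle. Let $\alpha^*$ be its conjugate function. The outer function $E:=\exp(i\alpha-\alpha^*)$ takes values in a sector of opening less than a straight angle, so $E^{\pm1}\in H^1$. Write $R:=f\cdot h/E\in H^{1/2}$ as $IS^2$, with $I$ inner and $S\in H^1$ outer. Since $\zeta^{-d}R\ge0$ a.e., we have $IS=\zeta^d\ov S$. Hence $S$ and $IS$ are polynomials of degree at most $d$, and $\rho\asymp|h|\asymp|E||S|^2$.

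For $a\in\TT$ put
\begin{equation}\label{ea}
e_a(\la):=-a(1-\ov a\la)^2,\quad\text{so that}\quad e_a(\zeta)=\zeta|\zeta-a|^2\text{ on }\TT.
\end{equation}
If $S(a)=0$, then $h/e_a\in H^1$ by Smirnov's theorem, and it satisfies \eqref{dual} with $d-1$. Repeating this, we may assume that the polynomial $R$ has no zeros on $\TT$. Then $\rho\asymp|E|$.

Put $k:=\zeta^{-d}h$, and let the subscript $\tau$ denote composition with the rotation by $\tau$. By \eqref{conv},
$$\int_\TT\rho|f-f_\tau|^2\lesssim\re\int_\TT(f-f_\tau)\cdot(k-k_\tau)=O(\tau^2),$$
because the last integral is a constant multiple of $\sum_{j=0}^d|1-e^{ij\tau}|^2\hat f(j)\cdot\hat k(-j)$. The Cauchy--Schwarz inequality gives $\|f-f_\tau\|_{H^1}=O(|\tau|)$. Thus $f'\in H^1$, and $f$ is continuous on $\CDD$.

Now $h/E\in H^{1/2}$ has the continuous non-vanishing boundary values $R\,\nabla r(f)/(\nabla r(f)\cdot f)$, so it is continuous on $\CDD$. Therefore $(f,[h])$ is continuous up to $\TT$. It maps $\TT$ into
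$$\{(z,[\nabla r(z)]):z\in\pa D\}\su\CC^n\times\mathbb P^{n-1},$$
which is a totally real, real analytic submanifold \cite{We}. By reflection, $f$ extends holomorphically across $\TT$. Then $\alpha$, $E$ and $h$ are real analytic on $\TT$, so $h$ extends too. Lemma \ref{suff} gives $d\ge1$.
\end{proof}

We shall use the following part of Lempert's theory \cite{L,CHL}: each $2$-geodesic of $D$ is an embedding of $\CDD$, and for $z\in D$, $p\in\pa D$ there is a $2$-geodesic $g$ with $g(0)=z$, $g(1)=p$.

\begin{prop}\label{mult}
Let $f$ and $d$ be as in Proposition \ref{reg}. If $f$ takes the same value $p$ at distinct points $\zeta_1,\dots,\zeta_d\in\TT$, then $f=g\circ b$ for a $2$-geodesic $g$ and a finite Blaschke product $b$. In particular, weak $m$-extremals with $m\le4$ have no triple points.
\end{prop}
\begin{proof}
Take a $2$-geodesic $g$ with $g(0)=f(0)$, $g(1)=p$, and let $h_g$ be given by Proposition \ref{reg} for $g$ and $m=2$. In the notation \eqref{ea}, put $k_f:=h/\prod_je_{\zeta_j}$ and $k_g:=h_g/e_1$. These maps are holomorphic near $\CDD$ except for double poles at the $\zeta_j$ and at $1$, respectively. Elsewhere on $\TT$ they are positive multiples of $\nabla r(f)$ and $\nabla r(g)$. Along $\TT$, near the poles,
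$$k_f(\zeta)\sim\frac{c_j^2\,\nabla r(p)}{|\zeta-\zeta_j|^2},\qquad k_g(\zeta)\sim\frac{c^2\,\nabla r(p)}{|\zeta-1|^2},\qquad c_j,c>0.$$
Rescaling $h$ and $h_g$, we may assume that $\sum c_j=c=1$. Define a Blaschke product $b$ by
$$\frac{1+b(\la)}{1-b(\la)}=\sum_{j=1}^dc_j\frac{\zeta_j+\la}{\zeta_j-\la}.$$
Then $b(0)=0$, $b^{-1}(1)=\{\zeta_1,\dots,\zeta_d\}$ and $|b'(\zeta_j)|=1/c_j$. Hence $k_f-k_g\circ b$ has at most simple poles at the $\zeta_j$, and
$$\Psi:=(k_f-k_g\circ b)\cdot(f-g\circ b)\in\OO(\CDD),\qquad\Psi(0)=0.$$
By \eqref{conv}, $\re\Psi\ge0$ on $\TT$, with strict inequality where $f\ne g\circ b$. The mean value property gives $f=g\circ b$.

If $m\le4$, a triple point would have at least $3\ge d$ preimages. Then $\Gamma=g(\TT)$ would be an embedded curve, a contradiction.
\end{proof}

We turn to obstructions, and assume no boundary regularity of left inverses. For the disc $(\la,\la^2)/\sqrt2$ in $\BB_2$ the next lemma is due to E.~Amar and P.~J.~Thomas \cite[Lemma 14]{AT}.

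\begin{lem}\label{grad}
If $F$ is a left inverse of $f\in\OO(\DD,D)$ and $B:=F\circ f$, then $\nabla F\circ f=B'\wi f$ in $\DD$.
\end{lem}
\begin{proof}
The map $f$ is a $k$-extremal for some $k$, so Proposition \ref{reg} gives $h$. Let $v\in\OO(\CDD,\CC^n)$ satisfy $h\cdot v=0$. On $\TT$ the vector $v$ is complex tangential. So for a suitable $C$ and all small $s\in\CC\sm\{0\}$, the map $f_s:=(1-C|s|^2)(f+sBv)$ sends $\TT$, and hence $\CDD$, into $D$. Fix $a\in\DD$. For $u\in H^\infty$ and $t<1$ close to $1$ put
$$\Lambda(u):=\frac1{2\pi i}\int_{t\TT}\frac{u(\la)}{B(\la)}\,\frac{1-|a|^2}{(\la-a)(1-\ov a\la)}\,d\la.$$
This does not depend on $t$. We have $\Lambda(Bu)=u(a)$, and letting $t\to1$ gives $|\Lambda(u)|\le\|u\|_\infty$. With $t$ fixed,
$$1\ge|\Lambda(F\circ f_s)|=\big|1+s\,\nabla F(f(a))\cdot v(a)+O(|s|^2)\big|.$$
Hence $\nabla F(f(a))\cdot v(a)=0$. Taking $v$ with $v_i=h_j$, $v_j=-h_i$ and the other components zero, we see that $\nabla F\circ f$ is proportional to $h$. The factor is determined by $(\nabla F\circ f)\cdot f'=B'$.
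\end{proof}

Each $p\in\pa D$ is the center of \emph{normal coordinates} $(w,z)\in\CC\times\CC^{n-1}$. These are local holomorphic coordinates in which $D$ has a real analytic defining function
$$r=|z|^2-\re w+R(z,\im w),\qquad R(z,v)=O(|z|^3+|z||v|+v^2).$$
Let $f$ be a weak $m$-extremal with $f(\zeta)=p$. By \eqref{hopf}, the image of a small neighborhood of $\zeta$ in $\CC$ is a graph $z=aw+O(w^2)$. We call $a\in\CC^{n-1}$ the \emph{slope} at $\zeta$.

\begin{prop}\label{obs}
Suppose that $f$ has a left inverse and that $f(\zeta_1)=f(\zeta_2)=f(\zeta_3)\in\pa D$. Then the slopes satisfy $\im\lan a_2-a_1,a_3-a_1\ran=0$.
\end{prop}
\begin{proof}
Let $F\circ f=B$, with $B(\zeta_1)=1$. Parametrize the $j$-th graph by $w$. Along its intersection with $\pa D$ we have $\ov z=-\ov a_jw+O(w^2)$ and $\im w=-iw+O(w^2)$. Hence
$$r_z/r_w=(2\ov a_j+\beta)w+O(w^2)$$
there, where $\beta$ depends only on $R$. The corresponding ratio of components of $\wi f$ is holomorphic in $w$, so it has the same expansion for complex $w$. By Lemma \ref{grad}, on the part of the graph lying in $D$,
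$$F=B(\zeta_j)-\rho_jw+O(w^2),\quad F_w=-\rho_j+O(w),\quad F_z=-\rho_j(2\ov a_j+\beta)w+O(w^2).$$
Here $\rho_j\ne0$, because $B'(\zeta_j)\ne0$.

For small $\delta>0$ the function
$$H_\delta(x):=\delta^{-1}\big(1-F(\delta,\sqrt\delta\,x)\big),\quad|x|<1/2,$$
is holomorphic and has positive real part. The points of the graphs with $w=\delta$ correspond to $x_j=\sqrt\delta\,a_j+O(\delta^{3/2})$. Since $x_1\to0$ and $H_\delta(x_1)\to\rho_1$, the functions $H_\delta$ converge locally uniformly to a holomorphic $H$ along some sequence $\delta\to0$. Then $H_\delta(x_j)\to H(0)$ for each $j$, which forces $B(\zeta_j)=1$ and $\rho_j=\rho_1$. Consequently
$$\nabla H_\delta(x_j)=\rho_1\sqrt\delta\,(2\ov a_j+\beta)+O(\delta^{3/2}).$$
Subtract the equation for $j=1$, divide by $\sqrt\delta$ and pass to the limit. The complex Hessian matrix $A$ of $H$ at $0$ satisfies $A(a_j-a_1)=2\rho_1\ov{(a_j-a_1)}$. As $A$ is symmetric, $\lan a_2-a_1,a_3-a_1\ran=\lan a_3-a_1,a_2-a_1\ran$.
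\end{proof}

We violate this condition by perturbing a disc attached to a quadric, a device familiar for ordinary stationary discs \cite{T}.

\begin{prop}\label{five}
For each $p\in\pa D$ there is a $5$-extremal that maps the cube roots of unity $\zeta_1,\zeta_2,\zeta_3$ to $p$, with slopes satisfying $\im\lan a_2-a_1,a_3-a_1\ran\ne0$.
\end{prop}
\begin{proof}
In normal coordinates at $p$ put $r^\eps(w,z):=\eps^{-2}r(\eps^2w,\eps z)$. On any fixed bounded set this is real analytic in $(\eps,w,z)$ for small $\eps$, and $r^0=|z|^2-\re w$. Let $\mathcal A:=\OO(\DD)\cap\cC^{1,1/2}(\CDD)$. We seek $w,\xi\in\mathcal A$ and $z,\eta\in\mathcal A^{n-1}$ such that
\begin{gather}
\im\frac{\xi}{\zeta^4r^\eps_w(w,z)}=0,\quad\eta-\xi\frac{r^\eps_z(w,z)}{r^\eps_w(w,z)}=0,\quad r^\eps(w,z)=0\quad\text{on }\TT,\label{rh}\\
z(\zeta_j)=0,\quad\im w(\zeta_j)=0,\quad j=1,2,3.\label{pts}
\end{gather}
Let $q:=3+\la^3$ and let $e\in\CC^{n-1}$ be a unit vector. For $\eps=0$ a solution is
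$$w=\frac{1-\la^3}{q},\quad z=\la we,\quad\xi=-\tfrac12\la q\,(3\la^3+1),\quad\eta=q\,(\la^3-1)e.$$
Indeed, on $\TT$ we have $\re w=|w|^2$, $\xi=-\frac12\zeta^4|q|^2$ and $\eta=\zeta^4|q|^2\ov z$.

The left sides of \eqref{rh} define a smooth map into H\"older spaces on $\TT$, the first and third components being real. Its derivative at this solution is
$$\Big(-2\im(\zeta^{-4}\dot\xi),\quad\dot\eta+2\dot\xi\,\ov z-\zeta^4q\,\ov{q\dot z},\quad2\re\lan\dot z,z\ran-\re\dot w\Big).$$
This operator is onto and has finite-dimensional kernel. To see this, solve first for $\dot\xi$ by the Schwarz formula. Then solve for $\dot\eta/q$ and $q\dot z$ by the Riesz projection, and finally for $\dot w$ by the Schwarz formula. In particular, the kernel contains elements with $\dot\xi=0$ and $q\dot z$ an arbitrary polynomial map of degree at most $4$. So the values $\dot z(\zeta_j)$ can be prescribed arbitrarily within the kernel.

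The kernel also contains elements with
$$\dot z=\alpha we,\quad\dot w=\Big(\ov\alpha\la+\frac\alpha\la\Big)w+\frac13\Big(\ov\alpha\la-\frac\alpha\la\Big)+i\tau,\qquad\alpha\in\CC,\ \tau\in\RR.$$
Here $\dot w$ is holomorphic because $w(0)=1/3$. For these elements $\dot z(\zeta_j)=0$ and $\im\dot w(\zeta_j)=\frac23\im(\ov\alpha\zeta_j)+\tau$. The last three numbers are arbitrary, since the $\zeta_j$ are not collinear.

Thus the derivative of the whole system \eqref{rh}, \eqref{pts} is onto, with finite-dimensional kernel. The implicit function theorem gives solutions for small $\eps>0$, converging in $\mathcal A$ to the one above. Undoing the dilation and the change of coordinates, we obtain a non-constant disc $f$ with $f(\zeta_j)=p$. The covector $(\xi,\eta)$ gives $h$ satisfying \eqref{dual} with $d=4$, because $\xi/(\zeta^4r^\eps_w)$ is real and close to $|q|^2$. By Lemma \ref{suff}, $f$ is a $5$-extremal. Its slopes are $\eps^{-1}(\zeta_je+o(1))$, and $(\zeta_2-\zeta_1)\ov{(\zeta_3-\zeta_1)}\notin\RR$.
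\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $D\su\CC^n$, $n\ge2$, be a bounded strongly convex domain with real analytic boundary.
\begin{enumerate}[$(a)$]
\item Every weak $m$-extremal without triple points is a $k$-geodesic for some $k$, with a left inverse holomorphic near $\ov D$.
\item If $m\le4$, this conclusion holds for all weak $m$-extremals of $D$.
\item If $m\ge5$, then $D$ has an $m$-extremal that is not a $k$-geodesic for any $k$.
\end{enumerate}
\end{thm}
\begin{proof}
Part $(a)$ follows from Proposition \ref{reg} and Theorem \ref{crit}, and then $(b)$ from Proposition \ref{mult}. The disc of Proposition \ref{five} is an $m$-extremal for all $m\ge5$, and it has no left inverse by Proposition \ref{obs}.
\end{proof}

\section{The Euclidean ball}
By the Schur algorithm (\cite{KZ}, \cite[Remark 5.3]{W}), an $m$-extremal of $\BB_n$ has the form $A_1(\la A_2(\dots\la A_l(\la a)\dots))$, where the $A_j$ are automorphisms, $l\le m-1$ and $|a|=1$. Automorphisms are linear fractional, so the map equals $P/q$, where $P:\CC\to\CC^n$ and $q$ are polynomials of degree at most $m-1$, $q$ has no zeros in $\CDD$, and $|P|=|q|$ on $\TT$. Conversely, every non-constant map of this form is an $m$-extremal, by Lemma \ref{suff} with $h=q\zeta^{m-1}\ov P$. By the Fej\'er--Riesz theorem, each $P$ without zeros on $\TT$ determines a unique such $q=q_P$ with $q_P(0)>0$.

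\begin{thm}\label{ball}
\begin{enumerate}[$(a)$]
\item A $5$-extremal of $\BB_n$ is a $k$-geodesic for some $k$ if and only if it has no triple point. In particular, the $5$-extremal $\frac12(1+\la^3,\la-\la^4,0,\dots,0)$ is not a $k$-geodesic for any $k$.
\item Let $m\ge3$. For almost every polynomial map $P$ of degree at most $m-1$, the $m$-extremal $P/q_P$ is a $k$-geodesic for some $k$.
\end{enumerate}
\end{thm}
\begin{proof}
$(a)$ Sufficiency is Theorem \ref{main}$(a)$. Let $f=P/q$ have a triple point, say $(1,0,\dots,0)=f(\zeta_j)$ with distinct $\zeta_1,\zeta_2,\zeta_3$. The Cayley map $(1-z_1,z_2,\dots,z_n)/(1+z_1)$ gives normal coordinates. So the slopes are $a_j=Z(\zeta_j)$, where
$$Z:=\frac{(P_2,\dots,P_n)}{q-P_1}.$$
By \eqref{hopf}, $Z$ has no pole on $\TT$. It is not constant, since otherwise $\Gamma$ would be a circle. After cancelling the common zeros $\zeta_j$, its numerator and denominator have degree at most one. Hence $Z=u+\mu v$, where $u,v\in\CC^{n-1}$, $v\ne0$, and $\mu$ is a non-constant linear fractional function finite on $\TT$. The points $\mu(\zeta_j)$ are distinct and lie on a circle, so they are not collinear. Thus $\im\lan a_2-a_1,a_3-a_1\ran\ne0$, and Proposition \ref{obs} excludes a left inverse. In the example, the $\zeta_j$ are the cube roots of unity and $Z=(\la,0,\dots,0)$.

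$(b)$ Almost every $P$ has no zero on $\TT$. If $P/q_P$ is constant or has a triple point, then $[P(\zeta_1)]=[P(\zeta_2)]=[P(\zeta_3)]$ in $\mathbb P^{n-1}$ for some distinct $\zeta_j\in\TT$. Evaluation at three points is surjective, so these equations define a submanifold of real codimension $4(n-1)>3$ in the space of tuples $(P,\zeta_1,\zeta_2,\zeta_3)$. Its projection to the space of maps $P$ has measure zero. Now apply Theorem \ref{main}$(a)$.
\end{proof}

Let $a,b>0$, $a^2+b^2=1$ and $f(\la):=(a\la,b\la^m)$. If $F$ is a left inverse and $B:=F\circ f$, then Lemma \ref{grad} reads
\begin{equation}\label{mon}
F_{z_1}\circ f=\frac{aB'}{\kappa},\qquad F_{z_2}\circ f=\frac{bB'}{\kappa\la^{m-1}},\qquad\kappa:=a^2+mb^2.
\end{equation}
Composing with an automorphism of $\DD$, we may assume that $F(0)=0$.

\begin{prop}\label{unb}
There is $c>0$ such that, if $0<a\le1/2$ and the $4$-extremal $(a\la,\sqrt{1-a^2}\,\la^3,0,\dots,0)$ is a $k$-geodesic of $\BB_n$, then $k\ge c/a^2$. The exponent $2$ is optimal.
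\end{prop}
\begin{proof}
We may assume that $n=2$. Let $\la\in\DD\sm\{0\}$ satisfy $\delta:=1-|\la|\ge a^2$. For $|z_1|\le a|\la|$, the polydisc with center $(z_1,b\la^3)$ and radii $\sqrt\delta/5$, $\delta/5$ lies in $\BB_2$. So at these centers
$$|F_{z_1z_2}|+|F_{z_1z_1z_1}|\lesssim\delta^{-3/2},$$
with an absolute constant. Put $\omega:=e^{2\pi i/3}$ and $\beta_j:=\omega^jB'(\omega^j\la)$, $j=0,1,2$. By \eqref{mon},
$$F_{z_2}(a\omega^j\la,b\la^3)=\frac{b\beta_j}{\kappa\la^2},\qquad\sum_j\omega^jF_{z_1}(a\omega^j\la,b\la^3)=\frac a\kappa\sum_j\beta_j.$$
The first identity gives $|\beta_j-\beta_0|\lesssim a\delta^{-3/2}$. In the second, the constant and linear Taylor terms in $z_1$ cancel, so $|\sum\beta_j|\lesssim a\delta^{-3/2}$. Thus $|B'(\la)|\le Ca\delta^{-3/2}$ with an absolute $C\ge1$. Radial integration gives $|B(\la)|\le2Ca\delta^{-1/2}$.

Put $\delta_0:=(4Ca)^2$. If $\delta_0<1$, then $|B|\le1/2$ on $(1-\delta_0)\TT$. The mean of $\log|B|$ on that circle is at least $\deg B\cdot\log(1-\delta_0)$. Hence $(1-\delta_0)^{\deg B}\le1/2$, and so $\deg B\ge1/(2\delta_0)$. For $\delta_0\ge1$ this bound is trivial.

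Finally, for $a^2=1/(l+1)$, $l\in\NN$, the monomial $z_1z_2^l/(ab^l)$ is a left inverse (cf.\ \cite[Proposition 4.19]{W}), with $\deg B=3l+1<3/a^2$.
\end{proof}

The same formula settles (P11).

\begin{prop}
Let $m\ge3$, $a,b>0$ and $a^2+b^2=1$. Then $(a\la,b\la^m)$ is an $(m+1)$-geodesic of $\BB_2$ if and only if $b\le1/(m-1)$.
\end{prop}
\begin{proof}
Sufficiency is \cite[Proposition 5.9]{W}. Conversely, let $\deg B\le m$ and $B(0)=0$. By \eqref{mon}, $B'$ is divisible by $\la^{m-1}$, so $B$ is a unimodular multiple of $\la^m$. The Schwarz lemma gives $mb/\kappa=|F_{z_2}(0)|\le1$, that is, $(1-b)(1-(m-1)b)\ge0$.
\end{proof}

\section{Complex ellipsoids}
For $p_1,\dots,p_n>0$ let $\ee(p):=\{r<0\}$, where $r:=\sum|z_j|^{2p_j}-1$. The sets $\{r<\eps\}$ form a basis of pseudoconvex neighborhoods of its closure. Off the coordinate hyperplanes, $r$ is real analytic and strictly plurisubharmonic. The next result answers (P8) and removes the arithmetic hypothesis from \cite[Proposition 4.19]{W}.

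\begin{prop}
Let $a\in\pa\ee(p)$ and let $B_1,\dots,B_n$ be finite Blaschke products. If $f:=(a_1B_1,\dots,a_nB_n)$ is non-constant, then it is a $k$-geodesic of $\ee(p)$ for some $k$.
\end{prop}
\begin{proof}
After a coordinate projection we may assume that all $a_j\ne0$; the case of one coordinate is trivial. Then $(\ee(p),f)$ is admissible. On the torus $\Sigma:=\{|z_j|=|a_j|,\ j=1,\dots,n\}\supset\Gamma$ we have $\nabla r=(p_j|a_j|^{2p_j}/z_j)_j$. So $f$ is stationary, and $\theta|_\Sigma=\sum p_j|a_j|^{2p_j}\,d\arg z_j$ is closed. Theorem \ref{crit} applies.
\end{proof}

Consequently, no automorphism of $\BB_n$ takes the example of Theorem \ref{ball} to a map of this form, so the answer to (P9) is negative. The answer to (P14) for geodesics is negative as well.

\begin{prop}
There is a disc in $\ee(3,1)$ that has a left inverse, while its composition with the proper map $(z_1^3,z_2):\ee(3,1)\to\BB_2$ has none.
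\end{prop}
\begin{proof}
Put
$$g(\la):=\Big(\frac{\la}{(2-\la^3)^{1/3}},\frac{\sqrt2\,\la(1-\la^3)}{2-\la^3}\Big),\qquad f:=(g_1^3,g_2).$$
Since $1+2|1-\zeta^3|^2=|2-\zeta^3|^2$ on $\TT$, the map $f$ is a $5$-extremal of $\BB_2$. It sends the cube roots of unity $\zeta_j$ to $(1,0)$ with slopes $\zeta_j/\sqrt2$, so it has no left inverse. The pair $(\ee(3,1),g)$ is admissible, and $g$ is stationary because $\nabla r(g)=(3g_1^2\ov f_1,\ov f_2)$ on $\TT$. The function $g_1$ is injective on $\CDD$, since $g_1^3$ determines $\la^3$. So $g$ has no triple point, and Theorem \ref{crit} gives a left inverse.
\end{proof}

\section{List of problems}
\begin{enumerate}[(Q1)]
\item For $m\ge6$, which $m$-extremals of $\BB_n$ with non-integrable boundary curve, if any, have a left inverse? Such a function cannot be smooth up to the boundary, and the condition of Proposition \ref{obs} must hold.
\item Does Theorem \ref{main}$(b)$ hold in strongly convex domains with $\cC^\infty$ boundary?
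\item What is the least $k$ for which a given $4$-extremal of $\BB_n$ is a $k$-geodesic?
\end{enumerate}

\end{document}
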